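\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\eset{\varnothing}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\chiZ{\chi^{\bbZ}}
\newcommand\chiI{\chi^{\infty}}
\newcommand\one{\mathbf 1}
\newcommand\G{\Gamma}

\begin{document}

\begin{center}
\large
\textsc{Lattice Point Counts at Every Dilation\\ for Affinographic and Other Rational Arrangements}
\normalsize
\vskip15pt
{Claude. Autonomous unpublished manuscript}
\end{center}
\vskip15pt

\small{\sc Abstract.}
Fix an arrangement of rational affine subspaces and let a rational polytope grow. For every dilation factor, we express the number of interior lattice points that avoid the arrangement as a quasipolynomial minus a correction carried by the lattice points of the arrangement. We evaluate the quasipolynomial at every integer, of either sign, as a sum of local Euler characteristics.

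For hyperplanes $x_j=x_i+g$ in the cube $[1,m]^n$, the case treated by Forge and Zaslavsky, the formula becomes a count of acyclic orientations. It gives the exact error of the eventual polynomial for small $m$, and the reciprocity theorem those authors asked for. Reciprocity stays free of signs for all hyperplanes that involve at most two coordinates, but not for three.

The eventual polynomial of an affinographic arrangement is also a translate of a characteristic polynomial. From this we get log-concavity and the location of the zeros in the Linial case.
\normalsize\\

\emph{Mathematics Subject Classifications (2020)}:
\emph{Primary} 05C22, 52B20, 52C35; \emph{Secondary} 05C15, 05C31.\\

\emph{Key words and phrases}:
Integral gain graph, chromatic function, acyclic orientation, combinatorial reciprocity, Ehrhart quasipolynomial, affinographic hyperplane arrangement, Shi arrangement, Linial arrangement

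\section{Fixed arrangements and growing polytopes}\label{intro}

The Linial arrangement in $\bbR^3$ consists of the three planes $x_j=x_i+1$ with $i<j$. When $m\ge2$, exactly $(m-1)(m^2-2m+4)$ integer points of $[1,m]^3$ lie on none of them. At $m=1$ the polynomial is too small by $1$, and at $m=-1$ its value is $-14$. We want to know what the numbers $1$ and $14$ count, and what takes their place in other arrangements.

A hyperplane $x_j=x_i+g$ with $g\in\bbZ$ is called \emph{affinographic}. Forge and Zaslavsky \cite{FZ} proved that the number $\chiZ(m)$ of integer points of $[1,m]^n$ off an affinographic arrangement is an alternating sum of truncated products. It agrees with a polynomial $\chiI(m)$ once $m$ reaches the largest gain $H$ of a path in an associated graph. (Polynomiality for large $m$ had arisen in channel assignment \cite{WW}.) Further examples were computed in \cite{BCFVZ}. The strongest form of the theorem known to us is in \cite{FZ2}, where the cube becomes an orthotope and certain subspaces of higher codimension are admitted. A reciprocity law like Stanley's for graphs \cite{AOG} was posed as a problem in \cite[Section 4]{FZ}, and we know of no earlier solution. The inside-out reciprocity of Beck and Zaslavsky \cite{BZ} does not supply one, because it dilates the hyperplanes along with the polytope.

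Our main theorem, Theorem \ref{T:main}, applies to any arrangement of rational affine subspaces and any full-dimensional rational polytope. It gives the value of the eventual quasipolynomial at \emph{every} integer as a sum of Euler characteristics, one for each lattice point. It also gives the exact difference between that value and the true count, and a bound beyond which the difference vanishes. For affinographic arrangements in the cube the bound is $H$, as in \cite{FZ}. For hyperplanes, the count also has an expansion with no negative terms (Theorem \ref{T:positive}).

The central idea is to let a lattice point leave the polytope, and to test it only against the facets that are met by one of the regions around it. For affinographic hyperplanes those regions are acyclic orientations, and the facets correspond to sources and sinks. So, for every $m\ge0$, the number $(-1)^n\chiI(-m)$ counts colorations by \emph{arbitrary} integers, each with an acyclic orientation of its improper edges, in which all sources have color at least $1$ and all sinks have color at most $m$. We prove this combinatorially in Section \ref{coloring}, and in Section \ref{geom} we extend it to all hyperplanes in at most two variables.

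Eventual quasipolynomiality itself is not new; it belongs to the theory of parametric polytopes. For a single polytope, Stanley \cite{LDE} expressed the failure of inhomogeneous reciprocity by Euler characteristics, and Berline and Vergne \cite{BV}, following Varchenko, continued the count across walls by the Brianchon--Gram formula. We use a continuation of that kind on each flat. What we add is that the flats combine into one local formula, and that for hyperplanes in two variables all the signs in the reciprocal count cancel.

Section \ref{interval} treats orthotopes. In Section \ref{modular} we show that the integral count is a modular count for a larger arrangement. That lets us confirm, in Section \ref{examples}, the guess about real zeros with which \cite{FZ} ends.

\section{Background}\label{background}

\subsection{Basic definitions}

Throughout, $n\ge1$. We write $[m]:=\{1,\dots,m\}$, with $[0]=\eset$, and $r^+:=\max(r,0)$. The symbol $\one(\cdots)$ is $1$ if the enclosed conditions all hold and $0$ otherwise. A \emph{flat} of an arrangement $\cA$ is a nonempty intersection of members of $\cA$; the whole space is a flat. The linear subspace parallel to an affine subspace $F$ is $\vec F$.

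\subsection{Gain graphs and their chromatic functions}\label{gg}

Let $\cA$ be a finite set of affinographic hyperplanes in $\bbR^n$. Its \emph{gain graph} $\Phi$ has vertex set $V=\{v_1,\dots,v_n\}$ and one edge for each hyperplane $x_j=x_i+g$ (where $i\ne j$). That edge has \emph{gain} $g$ from $v_i$ to $v_j$ and gain $-g$ from $v_j$ to $v_i$. Gains add along paths, and $H\ge0$ denotes the largest gain of a path.

A \emph{coloration} is a point $x\in\bbZ^n$. An edge is \emph{improper} for $x$ if its hyperplane contains $x$. The improper edges form a simple graph $I(x)$ on $V$, and $x$ is \emph{proper} if $I(x)$ has no edges. The gain of a path in $I(x)$ is its last color minus its first.

An edge set $S$ is \emph{balanced} if $S\subseteq I(\theta)$ for some coloration $\theta$. Let $\pi(S)$ be the partition of $V$ into the vertex sets of the components of $(V,S)$. The colorations $x$ with $S\subseteq I(x)$ are obtained from $\theta$ by adding an arbitrary integer on each block. For $a,b\in\bbZ^n$ and $W\in\pi(S)$, put
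$$
L_S(W):=\min_{v_i\in W}(b_i-\theta_i)-\max_{v_i\in W}(a_i-\theta_i),
$$
which does not depend on the choice of $\theta$. By inclusion and exclusion, the number of proper colorations with $a_i<x_i\le b_i$ for all $i$ is
\begin{equation}\label{E:FZ}
\sum_{S\text{ balanced}}(-1)^{|S|}\prod_{W\in\pi(S)}L_S(W)^+ .
\end{equation}
This is the formula of \cite{FZ,FZ2}, apart from the collection of terms by a M\"obius function. We define $\tilde\chi_\Phi(a,b)$ to be the same sum with $L_S(W)$ in place of $L_S(W)^+$.

When all $a_i=0$ and all $b_i=m$, we have $L_S(W)=m-h_S(W)$, where $h_S(W)$ is the largest gain of a path in that component of $S$. Then \eqref{E:FZ} is the \emph{integral chromatic function} $\chiZ_\Phi(m)$, and $\tilde\chi_\Phi(a,b)$ is the value at $m$ of the \emph{eventual polynomial}
$$
\chiI_\Phi(\lambda):=\sum_{S\text{ balanced}}(-1)^{|S|}\prod_{W\in\pi(S)}\big(\lambda-h_S(W)\big).
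$$
The \emph{threshold} is the least $m_0\ge0$ such that $\chiZ_\Phi(m)=\chiI_\Phi(m)$ for all $m\ge m_0$. It is at most $H$.

\subsection{Acyclic orientations}

In an oriented graph, a \emph{source} has no entering arc and a \emph{sink} has no departing arc; an isolated vertex is both. The chromatic polynomial of a graph $\G$ is $\chi_\G(\lambda)=\sum_S(-1)^{|S|}\lambda^{|\pi(S)|}$, summed over all edge sets. Its value at $1$ is $1$ if $\G$ has no edges and $0$ otherwise. By Stanley's theorem \cite{AOG}, $(-1)^{|V(\G)|}\chi_\G(-1)$ is the number of acyclic orientations of $\G$.

\subsection{The Euler characteristic}\label{euler}

We write $\epsilon$ for the combinatorial Euler characteristic of semialgebraic sets \cite[Chapter 4]{vdD}. It is finitely additive. It equals $(-1)^k$ on a nonempty relatively open convex polyhedron of dimension $k$, it equals $1$ on a nonempty closed polytope, and it equals $0$ on a half-open segment. If every fiber of a semialgebraic map has $\epsilon=0$, then so has the domain.

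\section{Oriented integral coloring}\label{coloring}

An \emph{oriented coloration} of $\Phi$ is a pair $(x,O)$ in which $x\in\bbZ^n$ and $O$ is an acyclic orientation of $I(x)$. A vertex is \emph{active} if it lies on an improper edge, and $\nu(x)$ is the number of active vertices. For $m\ge0$ we call the pair
\begin{itemize}
\item \emph{$m$-anchored} if every source has color $\ge1$ and every sink has color $\le m$;
\item \emph{$m$-overflowing} if $x$ is not proper, every inactive vertex has color in $[m]$, every active source has color $\le0$, and every active sink has color $>m$.
\end{itemize}

\begin{thm}\label{T:cube}
For each integer $m\ge0$ there are finitely many pairs of each kind, and
\begin{gather}
\chiZ_\Phi(m)=\chiI_\Phi(m)-\sum_{(x,O)\ m\text{\rm-overflowing}}(-1)^{\nu(x)},\label{E:defect}\\
(-1)^n\chiI_\Phi(-m)=\#\{\text{$m$-anchored oriented colorations}\}.\label{E:recip}
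\end{gather}
\end{thm}

Before the proof, let us see what the formulas contain. Suppose all gains are $0$. Colors are then constant on the components of $I(x)$, so an anchored pair has $x\in[m]^n$. Directing every proper edge toward its larger color turns \eqref{E:recip} into Stanley's reciprocity theorem. With nonzero gains the colors really do leave $[m]$. A single edge of gain $g\ge0$ has $\chiI_\Phi(-m)=m^2+m+g$, whereas the pairs with $x\in[m]^2$ number only $m^2+(m-g)^+$.

In an overflowing pair, a directed path from an active source to a sink has gain greater than $m$. Thus the sum in \eqref{E:defect} is empty for $m\ge H$, which recovers the bound of \cite{FZ}. The formula can also show that the bound is attained.

\begin{cor}\label{C:threshold}
Suppose $H\ge1$ and every path of gain $H$ contains all the vertices. If there are $N$ such paths, then
$$
\chiI_\Phi(H-1)-\chiZ_\Phi(H-1)=(-1)^nN .
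$$
In particular, the threshold is exactly $H$.
\end{cor}

\begin{proof}
Take an $(H-1)$-overflowing pair and follow arcs from an active source to a sink. The path has gain at least $H$. Hence it has gain exactly $H$, begins at color $0$, and contains every vertex. So $\nu(x)=n$, and the path determines $x$. Since $O$ is acyclic, all its arcs point forward along the path, and it has no other directed spanning path.

Conversely, given a path of gain $H$, color its first vertex $0$, make its edges improper, and direct all improper edges forward. The result is an overflowing pair. Now apply \eqref{E:defect}.
\end{proof}

One should not expect a simple rule for the threshold in general. Replace each edge of a simple graph $\G$ of order $n\ge2$ by two edges, with gains $1$ and $-1$. By the corollary, the threshold is $n-1$ if $\G$ has a Hamiltonian path; otherwise it is at most $H\le n-2$. Computing the threshold is therefore NP-hard.

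The two halves of Theorem \ref{T:cube} come from one identity, in which the lower bounds on the colors may exceed the upper bounds. Given $a,b\in\bbZ^n$ and an oriented coloration, assign to $v_i$ the weight
$$
w_i:=-1+\one(v_i\text{ is a source},\ x_i>a_i)+\one(v_i\text{ is a sink},\ x_i\le b_i).
$$

\begin{thm}\label{T:bounds}
For all $a,b\in\bbZ^n$,
$$
\tilde\chi_\Phi(a,b)=\sum_{(x,O)}w_1w_2\cdots w_n,
$$
and only finitely many terms are nonzero.
\end{thm}

\begin{proof}
The weights are as follows.
\begin{itemize}
\item A vertex that is neither a source nor a sink has weight $-1$.
\item An active source has weight $-\one(x_i\le a_i)$.
\item An active sink has weight $-\one(x_i>b_i)$.
\item An inactive vertex has weight $\one(a_i<x_i\le b_i)-\one(b_i<x_i\le a_i)$.
\end{itemize}
Each component of $I(x)$ has a source and a sink, and its colors differ by at most $H$. So $x$ is bounded when the product is nonzero.

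For any integers $r$ and $s$,
$$
s-r=\sum_{c\in\bbZ}\big(-1+\one(c>r)+\one(c\le s)\big),
$$
with finitely many nonzero terms. Apply this to each $L_S(W)$, taking $c$ to be the integer added to $\theta$ on $W$. With $V_a:=\{v_i:x_i>a_i\}$ and $V_b:=\{v_i:x_i\le b_i\}$, we get
$$
\tilde\chi_\Phi(a,b)=\sum_{x\in\bbZ^n}\ \sum_{S\subseteq I(x)}(-1)^{|S|}\prod_{W\in\pi(S)}\big(-1+\one(W\subseteq V_a)+\one(W\subseteq V_b)\big).
$$

Fix $x$ and write $\G:=I(x)$. Expand the product, and let $U$, $X$, $Y$ be the unions of the blocks for which we choose the first, second, and third term. Then $V$ is the disjoint union of $U$, $X\subseteq V_a$, and $Y\subseteq V_b$, and $S$ is a union of arbitrary edge sets of the three induced subgraphs. The sum over $S$ therefore equals
$$
\sum_{U,X,Y}\chi_{\G[U]}(-1)\,\chi_{\G[X]}(1)\,\chi_{\G[Y]}(1).
$$
A term vanishes unless $X$ and $Y$ are stable (that is, induce no edges). When they are, it is $(-1)^{|U|}$ times the number of acyclic orientations of $\G[U]$. Each such orientation extends uniquely to an acyclic orientation of $\G$ in which $X$ consists of sources and $Y$ of sinks. If $X$ or $Y$ is not stable, $\G$ has no orientation of that kind.

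Our sum is thus the sum of $(-1)^{|U|}$ over all acyclic orientations $O$ of $\G$ and all disjoint sets $X$ of sources in $V_a$ and $Y$ of sinks in $V_b$. For fixed $O$, that is the expansion of $w_1\cdots w_n$.
\end{proof}

The last step, inclusion and exclusion over stable sets of sources and sinks, is familiar from the theory of heaps; see \cite{Gessel,BN}.

\begin{proof}[Proof of Theorem \ref{T:cube}]
First take all $a_i=0$ and $b_i=m$. By the list of weights, the nonzero terms are the proper colorations in $[m]^n$, with product $1$, and the overflowing pairs, with product $(-1)^{\nu(x)}$. This gives \eqref{E:defect}.

Next take all $a_i=m$ and $b_i=0$. Then $L_S(W)=-m-h_S(W)$, so $\tilde\chi_\Phi(a,b)=\chiI_\Phi(-m)$. No color is both $>m$ and $\le0$, so every weight is $0$ or $-1$. All weights are $-1$ exactly when the sources have colors $\le m$ and the sinks have colors $\ge1$. Reversing $O$ gives \eqref{E:recip}.
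\end{proof}

\section{The geometry of oriented coloring}\label{geom}

Now let $\cA$ be any finite set of rational affine subspaces of $\bbR^n$. Let $P$ be an $n$-dimensional rational polytope, with facet inequalities $u_k(y)\le c_k$ and interior $P^\circ$. For integers $t\ge1$ we count
$$
f(t):=\#\Big(\big(\bbZ^n\cap tP^\circ\big)\setminus\bigcup\cA\Big).
$$

The \emph{local arrangement} at $x$ is $\cA_x:=\{\vec A:x\in A\in\cA\}$. For a set $T$ of indices, $P_T$ is $P$ with the corresponding closed facets removed:
$$
P_T:=\{y\in P:u_k(y)<c_k\text{ for all }k\in T\}.
$$
For any $x$ and any integer $t$, of either sign, put
$$
T(x,t):=\{k:u_k(x)\ge tc_k\},\qquad
w(x,t):=\epsilon\Big(P_{T(x,t)}\setminus\bigcup\cA_x\Big).
$$

We need two constants. Let $d$ be a positive integer such that $dy$ is integral for every vertex $y$ of every polytope $P\cap\vec F$, where $F$ is a flat. Call $(x,t)\in\bbR^{n+1}$ a \emph{corner}, of \emph{height} $t$, if it is the unique solution of a system consisting of a condition $x\in F$, for some flat $F$, and some of the equations $u_k(x)=tc_k$. Let $\tau$ be the largest height of a corner. Since $P$ is bounded and no point lies on all its facets, the forms $u_k(x)-tc_k$ vanish together only at the origin. So the origin is a corner and $\tau\ge0$.

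Here is the main theorem.

\begin{thm}\label{T:main}
For every $t\in\bbZ$, the sum
$$
q(t):=\sum_{x\in\bbZ^n}w(x,t)
$$
has finitely many nonzero terms, and $q$ is a polynomial on each residue class of $\bbZ$ modulo $d$. For every $t\ge1$,
\begin{equation}\label{E:main}
f(t)=q(t)-\sum_{x\in\bbZ^n\cap\bigcup\cA}w(x,t).
\end{equation}
When $t>\tau$, every term of the last sum is zero.
\end{thm}

In the affinographic case take $P=[0,1]^n$ and $t=m+1$. The vertices of $P\cap\vec F$ are $0,1$-vectors, so $d=1$. The equations of a corner can determine $t$ only if they join a coordinate equal to $0$ to a coordinate equal to $t$ by a path, and then $t$ is the gain of that path. Every path arises in this way, by setting the coordinates off the path to $0$. Hence $\tau=H$, the condition $t>\tau$ reads $m\ge H$, and $q(t)=\chiI_\Phi(t-1)$.

The proof rests on a vanishing lemma.

\begin{lem}\label{L:vanish}
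Let $M$ be a linear subspace and $T$ a set of indices. Then $\epsilon(M\cap P_T)=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] Some nonzero $y\in M$ has $u_k(y)\ge0$ for $k\in T$ and $u_k(y)\le0$ for $k\notin T$.
\item[(ii)] $T\ne\eset$, and some $y\in M$ has $u_k(y)\ge c_k$ for $k\in T$ and $u_k(y)\le c_k$ for $k\notin T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider a line $z+\lambda y$ in $M$. Among the inequalities of $P_T$ that depend on $\lambda$, the strict ones are upper bounds and the weak ones are lower bounds. Both kinds occur, because $P$ is bounded. So the line meets $P_T$ in a half-open segment or not at all. Project along $y$ and use the last property in Section \ref{euler}.

(ii) Here $y\notin P_T$. Consider an open ray $y+\lambda z$, $\lambda>0$, in $M$. A strict inequality of $P_T$ either fails on the whole ray or has the form $\lambda>\lambda_k$ with $\lambda_k\ge0$; there is at least one strict inequality. A weak inequality either holds on the whole ray or has the form $\lambda\le\lambda_k$. As $P$ is bounded, the ray meets $P_T$ in a half-open segment or not at all. Project radially from $y$.
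\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For a flat $F$ define
$$
w_F(x,t):=\one(x\in F)\,\epsilon\big(\vec F\cap P_{T(x,t)}\big).
$$
If $\cB\subseteq\cA$ has nonempty intersection $F$, then $\vec F=\bigcap_{A\in\cB}\vec A$. Inclusion and exclusion therefore give
\begin{equation}\label{E:flats}
w=\sum_{\cB\subseteq\cA:\ \bigcap\cB\ne\eset}(-1)^{|\cB|}\,w_{\bigcap\cB}.
\end{equation}
Fix $F$. For each $T$, let $Z_T$ be the polyhedron of points $(x,t)\in F\times\bbR$ with $u_k(x)\ge tc_k$ for $k\in T$ and $u_k(x)\le tc_k$ for $k\notin T$.

\emph{Finiteness.} If the slice of $Z_T$ at height $t$ is unbounded, a recession direction of that slice satisfies Lemma \ref{L:vanish}(i) with $M=\vec F$. Hence, for fixed $t$, the support of $w_F(\cdot,t)$ lies in finitely many bounded slices.

\emph{Quasipolynomiality.} If $P\cap\vec F$ is empty, then $w_F=0$. Otherwise, for each nonempty face $G$ of $P\cap\vec F$, let $T_G$ be the set of $k$ with $u_k=c_k$ on all of $G$. The set $\vec F\cap P_T$ is the disjoint union of the relative interiors of the faces with $T_G\cap T=\eset$. So
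$$
w_F(x,t)=\sum_G(-1)^{\dim G}\,\one\big(x\in F,\ u_k(x)<tc_k\text{ for all }k\in T_G\big).
$$
Choose a vertex $y_G$ of $G$. The term of $G$ is invariant under translation by the integral vector $(dy_G,d)$, so it is annihilated by the corresponding difference operator $D_G$. These operators commute, so $\prod_GD_G$ annihilates $w_F$.

Now sum over $x\in\bbZ^n$, which is legitimate by finiteness. Each $D_G$ becomes the operator $\phi(t)\mapsto\phi(t+d)-\phi(t)$. A power of this operator therefore annihilates $\sum_xw_F(x,t)$ on all of $\bbZ$. That sum is consequently a polynomial on each residue class, and by \eqref{E:flats} so is $q$.

\emph{The correction.} Let $t>\tau$, $x\in F$, and $T=T(x,t)$. The polyhedron $Z_T$ contains $(x,t)$. It contains no line, since the forms $u_k(x)-tc_k$ vanish together only at the origin, and its vertices are corners. As $t>\tau$, it has a recession direction $(y,1)$. Then $y\in\vec F$, with $u_k(y)\ge c_k$ for $k\in T$ and $u_k(y)\le c_k$ for $k\notin T$. If $T\ne\eset$, Lemma \ref{L:vanish}(ii) gives $w_F(x,t)=0$. If $T=\eset$, then $P\cap\vec F$ contains $y$, so $w_F(x,t)=1$. Thus
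\begin{equation}\label{E:indicator}
w_F(x,t)=\one(x\in F\cap tP^\circ)\qquad\text{for }t>\tau .
\end{equation}
By \eqref{E:flats}, $w(x,t)=0$ whenever $x\in\bigcup\cA$ and $t>\tau$.

For $F=\bbR^n$ we may take $y=x/t$, so \eqref{E:indicator} holds for every $t>0$. If $x\notin\bigcup\cA$, then $w(x,t)=w_{\bbR^n}(x,t)$. The points outside $\bigcup\cA$ therefore contribute exactly $f(t)$ to $q(t)$, which proves \eqref{E:main}.
\end{proof}

The terms of \eqref{E:FZ} alternate in sign. For hyperplanes one can avoid negative terms altogether and keep the same bound $\tau$. The method is the standard decomposition into translated free monoids, as in \cite{LDE}.

\begin{thm}\label{T:positive}
If $\cA$ consists of hyperplanes, there are finitely many pairs of integers $e_j\ge1$ and $k_j\ge0$, with $e_j\le\tau+dk_j$, such that
$$
\sum_{t\ge1}f(t)\xi^t=\sum_j\frac{\xi^{e_j}}{(1-\xi^d)^{k_j}} .
$$
\end{thm}

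\begin{proof}
The hyperplanes $A\times\bbR$ cut the open cone $\{(x,t):t>0,\ x\in tP^\circ\}$ into finitely many open polyhedra $R$. Each closure $\bar R$ contains no line, and its vertices are corners. An extreme ray of its recession cone is spanned by a vector $(y,1)$, where $y$ is a vertex of the intersection of $P$ with some of the hyperplanes $\vec A$. An intersection of such hyperplanes is $\vec F$ for a flat $F$, as one sees by retaining a basis of their normals. So each extreme ray is spanned by an integral vector of height $d$.

Triangulate the closed cone over $\bar R\times\{1\}$ without new rays. This partitions $R$ into finitely many sets
$$
\{p+\lambda_1z_1+\dots+\lambda_kz_k:\ p\in\Delta,\ \text{all }\lambda_i>0\}.
$$
Here $\Delta$ is a relatively open simplex whose vertices are corners, the $z_i$ are integral of height $d$, and each point has a unique representation. A lattice point of such a set is uniquely $z+\sum n_iz_i$, where the $n_i$ are nonnegative integers and $z$ is one of the finitely many lattice points of the set with all $\lambda_i\le1$. Each $z$ contributes $\xi^e/(1-\xi^d)^k$, where $e\le\tau+dk$ is its height.
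\end{proof}

\begin{cor}\label{C:positive}
For an affinographic arrangement, there are nonnegative integers $N_k$ with
$$
\chiI_\Phi(\lambda)=\sum_{k=0}^nN_k\binom{\lambda-H}{k}.
$$
\end{cor}

\begin{proof}
We have $d=1$, $\tau=H$, and $t=m+1$. Let $m\ge H$. A term with $k_j=0$ contributes nothing to $f(m+1)$. Any other term contributes $\binom{m-s_j}{k_j-1}$, where $s_j:=e_j-k_j\le H$. Write $m-s_j=(m-H)+(H-s_j)$ and apply Vandermonde's identity.
\end{proof}

With zero gains this is the expansion of a chromatic polynomial in falling factorials.

We return to negative dilations. The cancellation that produced \eqref{E:recip} does not depend on gain graphs. It occurs for all equations $\gamma x_i+\delta x_j=g$, and so in particular for all rational deformations of the Coxeter arrangements of types $B$, $C$, and $D$.

\begin{thm}\label{T:twoterm}
Let $P=[-1,1]^n$, and let $\cA$ consist of rational hyperplanes whose equations involve at most two coordinates each. For every integer $t\ge0$, $(-1)^nq(-t)$ is the number of pairs $(x,C)$, where $x\in\bbZ^n$ and $C$ is a region of $\cA_x$, such that for each $i$,
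\begin{itemize}
\item $x_i\le t$ if $C$ meets the facet $y_i=1$ of $P$, and
\item $x_i\ge-t$ if $C$ meets the facet $y_i=-1$ of $P$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $x$ and $C$. The region $C$ is an open convex cone given by inequalities $\gamma y_i+\delta y_j>0$. It contains the coordinatewise median of any three of its points. Indeed, at least two of the three have $\gamma y_i$ no larger than its median value, and at least two have $\delta y_j$ no larger than its median value, so one point has both properties. (This use of medians is standard for constraints in two variables; cf.\ \cite{JCC}.)

We claim that $C$ meets the relative interior of a face $G$ of $P$ if and only if it meets every facet containing $G$. Necessity is clear. For sufficiency, reflect coordinates so that $G$ is given by $y_i=1$ for $i\in J$, and induct on $|J|$. The cases $|J|\le1$ hold because $C$ is an open cone.

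Otherwise, split $J$ into two nonempty parts, and take $p,p'\in C$ in the relative interiors of the two corresponding faces. For $i\in J$, one of $p_i,p'_i$ is $1$ and the other lies in $(-1,1)$. So for large $\lambda$, the point $p'':=\lambda(p+p')\in C$ has $p''_i\ge1$ for all $i\in J$. The median of $p,p',p''$ has coordinate $1$ on $J$, and its other coordinates lie between those of $p$ and $p'$. It is the required point.

Now $\epsilon(C\cap P_T)$ is the sum of $(-1)^{\dim G}$ over the faces $G$ that lie in no removed facet and whose relative interiors meet $C$. A face is specified by choosing, for each $i$, whether $y_i$ is free, equal to $1$, or equal to $-1$. By the claim, these choices are independent. For $T=T(x,-t)$, therefore, $\epsilon(C\cap P_T)$ is the product over $i$ of
$$
-1+\one(C\text{ meets the facet }y_i=1,\ x_i<-t)+\one(C\text{ meets the facet }y_i=-1,\ x_i>t).
$$
Since $t\ge0$, each factor is $0$ or $-1$. The product is $(-1)^n$ exactly when $(x,-C)$ satisfies the conditions of the theorem. Sum over $C$ and $x$ and apply Theorem \ref{T:main}.
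\end{proof}

Three coordinates are too many. For the single plane $x_1+x_2+x_3=g$ and $t>|g|$, the interior of $tP$ contains $3t^2-3t+1-g^2$ lattice points of the plane. Hence
$$
(-1)^3q(-t)=(2t+1)^3+3t^2+3t+1-g^2,
$$
which is negative when $g$ is large compared with $t$.

\section{Interval coloring}\label{interval}

Theorem \ref{T:bounds} also refines the orthotope formula of \cite{FZ2}. Let each vertex of $\Phi$ have its own interval of colors $(a_i,b_i]$, where $a_i\le b_i$. Define overflowing pairs as before, with $a_i$ and $b_i$ in place of $0$ and $m$.

\begin{cor}\label{C:interval}
The number of proper colorations from these intervals is
$$
\tilde\chi_\Phi(a,b)-\sum_{(x,O)\text{\rm\ overflowing}}(-1)^{\nu(x)}.
$$
Furthermore, $(-1)^n\tilde\chi_\Phi(b,a)$ is the number of oriented colorations with $x_i>a_i$ at every source and $x_i\le b_i$ at every sink.
\end{cor}

\begin{proof}
Read off the weights for $(a,b)$ and for $(b,a)$, as in the proof of Theorem \ref{T:cube}. That argument used only the inequalities $a_i\le b_i$.
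\end{proof}

Thus reciprocity amounts to exchanging the two ends of every interval. The sum over overflowing pairs is empty if, for all $i$ and $j$, every path from $v_i$ to $v_j$ has gain at most $b_j-a_i$.

\section{Modular coloring}\label{modular}

In \cite{FZ}, integral and modular coloring are separate problems, and only the second leads to a characteristic polynomial. In fact the first is an instance of the second. Let $\cA$ be affinographic, and let $\kappa\ge0$ be an integer with $\kappa\ge|g|$ for every edge gain $g$. Define
$$
\cA^\kappa:=\cA\cup\{x_i=-c:\ i\in[n],\ 0\le c<\kappa\},
$$
and let $p_{\cA^\kappa}$ be its characteristic polynomial.

\begin{thm}\label{T:modular}
For every $m\ge1$, $\chiZ_\Phi(m)$ is the number of points of $(\bbZ/(m+\kappa)\bbZ)^n$ that satisfy none of the equations of $\cA^\kappa$. Consequently,
$$
\chiI_\Phi(\lambda)=p_{\cA^\kappa}(\lambda+\kappa).
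$$
\end{thm}

\begin{proof}
The residues allowed by the new equations are those of $1,\dots,m$. For $x\in[m]^n$ we have $|x_j-x_i-g|<m+\kappa$, so $x_j\equiv x_i+g$ only if $x_j=x_i+g$. This proves the first statement. By Athanasiadis' theorem \cite{Athan}, the number of points off an integral arrangement modulo a sufficiently large prime is the value of the characteristic polynomial at that prime. So the two polynomials agree infinitely often.
\end{proof}

\begin{cor}\label{C:logconcave}
The absolute values of the coefficients of $\chiI_\Phi(\lambda-\kappa)$ form a log-concave sequence. For $m>\kappa$, the number of $m$-anchored oriented colorations equals the number of regions of $\cA^{m-1}$.
\end{cor}

\begin{proof}
The characteristic polynomial of an affine arrangement is the reduced characteristic polynomial of its cone, and the unsigned coefficients of that polynomial are log-concave \cite{Huh,AHK}. The number of regions of $\cA^{m-1}$ is $(-1)^np_{\cA^{m-1}}(-1)$ by \cite{Facing}. This equals $(-1)^n\chiI_\Phi(-m)$, and \eqref{E:recip} applies.
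\end{proof}

Some translation is necessary, since one edge of gain $g\ge2$ gives $\lambda^2-\lambda+g$.

\section{Examples}\label{examples}

As in \cite{FZ}, $[r,s]\vec K_n$ denotes the gain graph of the hyperplanes $x_j=x_i+g$ with $i<j$ and $r\le g\le s$. We assume $n\ge2$, $s\ge1$, and $|r|\le s$.

\subsection{The Shi arrangement and its relatives}

No edge has gain more than $s$ in either direction, and the increasing path through all vertices attains gain $(n-1)s$. So $H=(n-1)s$, and every path of that gain is spanning. By Corollary \ref{C:threshold}, the threshold is exactly $(n-1)s$. This covers the extended Shi, Catalan, and Linial arrangements.

The Shi arrangement is $[0,1]\vec K_n$, with $\chiI(\lambda)=(\lambda-n+1)^n$ \cite{FZ}. It therefore has exactly $(m+n-1)^n$ oriented colorations that are $m$-anchored.

\subsection{The Linial arrangement and its extensions}

The Linial arrangement is the case $s=1$ of $[1,s]\vec K_n$. For $n=3$, the two numbers of Section \ref{intro} count the one path of gain $2$ and the fourteen $1$-anchored pairs. Forge and Zaslavsky found that $s(n-1)/2$ is a zero of $\chiI$ when $n$ is odd, and they doubted that there are any other real zeros. They were right.

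\begin{thm}
All zeros of the eventual polynomial of $[1,s]\vec K_n$ are simple and have real part $s(n-1)/2$. Hence there is exactly one real zero when $n$ is odd, and there is none when $n$ is even.
\end{thm}

\begin{proof}
Take $\kappa=s$. After every coordinate is translated by $s$, the arrangement $\cA^s$ is the section $x_0=0$ of the arrangement $[1,s]\vec K_{n+1}$ in the coordinates $x_0,\dots,x_n$. Let $E$ be the shift $\phi(\lambda)\mapsto\phi(\lambda-1)$. Postnikov and Stanley \cite[Section 9]{PS} showed that this section has characteristic polynomial $(s+1)^{-n-1}(1+E+\dots+E^s)^{n+1}\lambda^n$. By Theorem \ref{T:modular},
$$
\chiI(\lambda)=(s+1)^{-n-1}(1+E+\dots+E^s)^{n+1}(\lambda+s)^n .
$$
The operator is a product of $s(n+1)$ factors $E-\zeta$ with $|\zeta|=1$ and $\zeta\ne1$, each of which preserves degree.

We follow the argument of \cite{PS}, and check simplicity as well. Suppose all zeros $\rho$ of a polynomial $\phi$ of degree $n$ have real part $\sigma$. If $\phi(z-1)=\zeta\phi(z)$, then $\prod|z-1-\rho|=\prod|z-\rho|$, which forces $\operatorname{Re}z=\sigma+\frac12$. On that line, the logarithmic derivative of $\phi(z-1)/\phi(z)$ is
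$$
\sum_\rho\frac1{(z-\rho)(z-\rho-1)}=-\sum_\rho\frac1{|z-\rho|^2}\ne0 .
$$
So the zeros of $(E-\zeta)\phi$ are simple and have real part $\sigma+\frac12$. Starting from $\sigma=-s$, we finish at $-s+s(n+1)/2=s(n-1)/2$. The last assertion follows because nonreal zeros come in conjugate pairs.
\end{proof}

\end{document}
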